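\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Zt}{\Z[\tfrac13]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\as}{a_\sigma}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Invertible modules and duality for $Tmf_1(3)$]{Invertible modules and duality for $Tmf_1(3)$: a short proof}
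\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Hill and Meier on the $C_2$-equivariant Picard groups of $Tmf_1(3)$ and $TMF_1(3)$ and on the Anderson dual of $Tmf_1(3)$. The Picard groups follow from the identity $d_r\circ d_r=0$, applied to a generator of an invertible module. The Anderson dual is then recognized by the degrees in which a Tate spectrum is nonzero.
\end{abstract}

\maketitle

\section{Introduction}
Elliptic curves with a point of order three give rise to two $E_\infty$-ring spectra: the periodic spectrum $TMF_1(3)$ and its compactified variant $Tmf_1(3)$. Negating the point defines an action of $C_2$ on both, with homotopy fixed points $TMF_0(3)$ and $Tmf_0(3)$. We regard $TMF_1(3)$ and $Tmf_1(3)$ as cofree $C_2$-spectra and write $\Pic_{C_2}$ for their groups of invertible equivariant modules.

Without level structure, Mathew and Stojanoska \cite{MS} showed that $\Pic(TMF)\cong\Z/576$, a result originally due to Hopkins, and that $\Pic(Tmf)\cong\Z\oplus\Z/24$. Hill and Meier \cite{HM} treated level three, where all invertible modules come from representation spheres. Let $\sigma$ be the sign representation and $\rho=1+\sigma$. They proved the following three theorems.

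\begin{thm*}
The assignment $V\mapsto\Sigma^VTmf_1(3)$ induces isomorphisms
\[
\Z\oplus\Z/8\cong RO(C_2)/(8-8\sigma)\cong\Pic_{C_2}(Tmf_1(3))\cong\Pic(Tmf_0(3)).
\]
\end{thm*}

\begin{thm*}
The group $\Pic_{C_2}(TMF_1(3))\cong\Pic(TMF_0(3))$ is cyclic of order $48$, generated by the suspension of the unit.
\end{thm*}

\begin{thm*}
The $C_2$-equivariant Anderson dual $I_{\Zt}Tmf_1(3)$ is equivalent to $\Sigma^{5+2\rho}Tmf_1(3)$. Consequently, $I_{\Zt}Tmf_0(3)\simeq(\Sigma^{5+2\rho}Tmf_1(3))^{hC_2}$.
\end{thm*}

Their computation of the Picard groups runs the Picard spectral sequence for $TMF_1(3)$ and for three localizations of $tmf_1(3)$. Its differentials come from two substantial results of Mathew and Stojanoska, a comparison theorem and a formula for the first unstable differential \cite[5.2.4 and 6.1.1]{MS}. The answers for the localizations are then glued by a Mayer--Vietoris sequence. The duality theorem has a separate proof, which rests on determining the slices of $Tmf_1(3)$. Later, Greenlees and Meier \cite{GM} derived it from Gorenstein duality for Real spectra, and Heard, Li and Shi \cite{HLS} applied the Picard spectral sequence to the Real Morava $E$-theories.

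The aim of this note is to prove all three theorems without Picard spectra, gluing of modules, slices or Gorenstein duality. Given an invertible module, we follow a generator $\iota$ of its underlying homotopy through its ordinary homotopy fixed point spectral sequence. Only $d_3$ and $d_7$ can be nonzero on $\iota$. In either case, the identity $d_rd_r\iota=0$ is a quadratic equation in an integral domain, and so leaves just two possibilities for $d_r\iota$. One is zero, and the other is cancelled by shifting with a representation sphere. Thus $\iota$ can be arranged to survive, which trivializes the module. The Anderson dual is one of the modules to which this applies, and its shift can be read off from the Tate spectrum of $tmf_1(3)$.

Several of the ideas have precedents. Following a generator is a classical technique for chromatic Picard groups \cite{HMS,HS}; a systematic account is the descent filtration of \cite[Section 3]{BBGHPS}. Our quadratic equation is the elementary counterpart of the differential $d_rx+x^2$ of \cite[6.1.1]{MS}, and we claim no novelty for the identity itself. The point is that here it suffices. The plan of deducing duality from the Picard group appears in \cite{HLS}, where the shift is located by a gap in the homotopy groups. Finally, the spectral sequence of the unit is known from \cite{MR,HM}. We rederive it, varying the argument with $\eta$ and $\nu$ given in \cite{HM}.

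Section~\ref{sec:tmf} states the earlier results that we use and computes the spectral sequence of the unit. Section~\ref{sec:pic} determines the Picard groups, and Section~\ref{sec:dual} the Anderson dual. No result of \cite{HM} is assumed.

\subsection*{Conventions}
Quotients by $\G_m$ are stack quotients. The generator of $C_2$ is $\tau$. For a spectrum $X$ with $C_2$-action and $V\in RO(C_2)$, we put
\[
\pi^e_VX=\pi_0(\Sigma^{-V}X)\qquad\text{and}\qquad\pi^h_VX=\pi_0(\Sigma^{-V}X)^{hC_2}.
\]
Truncations are formed in spectra with $C_2$-action. In particular, $tmf_1(3)=\tau_{\geq0}Tmf_1(3)$ is used only as an $E_\infty$-ring spectrum with an action.

\section{$TMF_1(3)$ and its homotopy fixed points}\label{sec:tmf}
In this section, we first collect the background on the moduli stacks and their ring spectra. We then determine the $RO(C_2)$-graded homotopy fixed point spectral sequences of $tmf_1(3)$ and $TMF_1(3)$.

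\subsection{Basics}\label{sec:basics}
Let $A=\Zt[a_1,a_3]$, where $a_i$ has weight $i$, and let $\Delta=a_3^3(a_1^3-27a_3)$. The curve $y^2+a_1xy+a_3y=x^3$ with the point $(0,0)$ identifies $\MM_1(3)$ with $\Spec A[\Delta^{-1}]/\G_m$. The sections of $\omega^{\otimes k}$ are the elements of weight $k$, and $\tau$ acts on them by $(-1)^k$ \cite[Propositions 3.2 and 3.4]{MR}.

It is well known that the compactification $\MMb_1(3)$ is the weighted projective line
\[
\PP=(\Spec A\setminus V(a_1,a_3))/\G_m.
\]
We recall the reason. As $\Delta$ and $c_4=a_1(a_1^3-24a_3)$ have no common zero on $\PP$, the curve above defines a map $\PP\to\MMb_{ell}[\frac13]$. This map is proper, and over $\MM_{ell}[\frac13]$ it is the finite forgetful map from $\MM_1(3)$. In each characteristic only two points lie over the cusp, and they have no automorphisms since $a_1\neq0$ there. Hence the map is representable and finite. As $\PP$ is normal and $\MM_1(3)$ is dense in it, $\PP$ is the normalization of $\MMb_{ell}[\frac13]$ in $\MM_1(3)$, which is $\MMb_1(3)$ \cite[IV.3]{DR}.

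By Goerss--Hopkins--Miller and Hill--Lawson \cite{HL}, the \'etale site of $\MMb_1(3)$ carries a $C_2$-equivariant sheaf $\OO^{top}$ of weakly even periodic $E_\infty$-rings with $\pi_{2k}\OO^{top}=\omega^{\otimes k}$. Its sections over $\MMb_1(3)$ and $\MM_1(3)$ are $Tmf_1(3)$ and $TMF_1(3)$. Quasi-coherent sheaves on the quotient of an affine scheme by $\G_m$ have no higher cohomology. Covering by the loci $a_1\neq0$ and $a_3\neq0$, we see that both stacks have cohomological dimension at most one. The descent spectral sequences therefore collapse and give
\begin{equation}\label{eq:homotopy}
\begin{gathered}
\pi_*TMF_1(3)=A[\Delta^{-1}],\qquad\pi_*tmf_1(3)=A,\\
\pi_*Tmf_1(3)=A\oplus\Sigma^{-1}A/(a_1^\infty,a_3^\infty),
\end{gathered}
\end{equation}
with weight $k$ in degree $2k$. The last summand has the basis $a_1^{-i}a_3^{-j}$ for $i,j\geq1$, and so occupies the odd degrees $\leq-9$.

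We use three further results from the literature.
\begin{enumerate}
\item[(G)] The maps $TMF_0(3)\to TMF_1(3)$ and $Tmf_0(3)\to Tmf_1(3)$ are faithful $C_2$-Galois extensions \cite[Theorems 7.6 and 7.12]{MM}.
\item[(B)] If $S$ is a weakly even periodic $E_\infty$-ring with $\pi_0S$ regular noetherian, then the homotopy of an invertible $S$-module is an invertible graded $\pi_*S$-module \cite{BR}, \cite[Theorem 2.4.6]{MS}.
\item[(H)] The Hopf maps $\eta$ and $\nu$ are detected by nonzero classes of filtration $1$ and $3$, respectively, in the homotopy fixed point spectral sequence for $TMF_1(3)^{hC_2}$ \cite[Section 4]{MR}.
\end{enumerate}

Let $R$ be $Tmf_1(3)$ or $TMF_1(3)$. By (G) and Galois descent \cite[Section 3.3]{MS}, base change is a symmetric monoidal equivalence from $R^{hC_2}$-modules to $R$-modules with a compatible $C_2$-action. It also follows from (G) that $R^{tC_2}=0$ \cite[Proposition 6.3.3]{Rog}. If $M$ is a genuine equivariant module over the cofree spectrum $R$, then $\Phi^{C_2}M$ and $M^{tC_2}$ are modules over $\Phi^{C_2}R=R^{tC_2}=0$, so $M$ is cofree by the Tate square. Thus genuine equivariant $R$-modules are the same as $R$-modules with action, and
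\begin{equation}\label{eq:descent}
\Pic(R^{hC_2})\cong\Pic_{C_2}(R).
\end{equation}

\subsection{The $RO(C_2)$-graded spectral sequence}\label{sec:ss}
For a spectrum $X$ with $C_2$-action, the homotopy fixed point spectral sequences of the $\Sigma^{-V}X$ assemble to
\[
E_2^{s,V}(X)=H^s(C_2;\pi^e_{V+s}X)\Longrightarrow\pi^h_VX,\qquad d_r\colon E_r^{s,V}\to E_r^{s+r,V-1}.
\]
We call $s$ the filtration and $V$ the degree. For rings and modules the Leibniz rule holds, and signs play no role because positive filtrations are killed by $2$. The spectral sequence converges strongly whenever it degenerates at a finite page \cite[Theorem 7.1]{Boa}.

Let $B$ be $tmf_1(3)$ or $TMF_1(3)$ and put $P=\pi_*B$. A generator $w\in\pi^e_{1-\sigma}S^0$ satisfies $\tau w=-w$, and $\pi^e_\bigstar B=P[w^{\pm1}]$. If $f\in P$ has weight $k$, then $fw^{-k}$ is an invariant class of degree $k\rho$, which we again call $f$. As $P$ is torsion-free, we obtain
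\[
E_2(B)=P\otimes H^*(C_2;\Z[w^{\pm1}])=P[\as,u^{\pm1}]/(2\as).
\]
Here $u=w^2$ has filtration $0$ and degree $2-2\sigma$. The class $\as$ has filtration $1$ and degree $-\sigma$; it represents the inclusion $S^0\to S^\sigma$ and is thus a permanent cycle. For $f$ of weight $k$,
\begin{equation}\label{eq:degree}
f\as^su^m\ \text{ has filtration $s$ and degree }\ (k+2m)+(k-s-2m)\sigma.
\end{equation}
So the bidegree determines $k$ and $m$, and $d_r$ raises $k$ by $\frac{r-1}2$ and lowers $m$ by $\frac{r+1}4$. In particular, $d_r=0$ unless $r\equiv3\pmod4$.

\begin{prop}\label{prop:ss}
The elements of $P$ are permanent cycles, and
\[
d_3(u)=a_1\as^3,\qquad d_7(u^2)=a_3\as^7.
\]
The pages are given by
\begin{align*}
E_2=E_3&=P/(2)[\as,u^{\pm1}]&&\text{in filtrations }\geq1,\\
E_4=E_7&=P/(2,a_1)[\as,u^{\pm2}]&&\text{in filtrations }\geq3,\\
E_8=E_\infty&=P/(2,a_1,a_3)[\as,u^{\pm4}]&&\text{in filtrations }\geq7.
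\end{align*}
Moreover, $E_8$ vanishes in every bidegree of filtration $\geq7$ and nonzero weight.
\end{prop}
\begin{proof}
Let first $B=tmf_1(3)$. By \eqref{eq:degree}, classes of integer degree $n$ have filtration congruent to $n$ modulo $4$. The map to $TMF_1(3)$ cannot lower filtration, so (H) shows that $\eta$ and $\nu$ have filtration exactly $1$ and $3$ in $\pi_*^hB$. Hence $\eta$ is detected by $a_1\as$, and $\nu$ by a class in $\F_2\{a_1^3,a_3\}\as^3$. Since $\eta^3=12\nu$ has filtration greater than $3$, the class $a_1^3\as^3$ is a boundary. It follows that $a_3\as^3$ is a permanent cycle detecting $\nu$.

Multiplication by $\as$ is injective on $E_3$ in positive filtrations, so $d_3a_1=d_3a_3=0$. The class $a_1^3\as^3$ can only be hit by $d_3(a_1^2u)$, which forces $d_3u=a_1\as^3$. Therefore
\[
d_3(f\as^su^m)=m\,a_1f\as^{s+3}u^{m-1}.
\]
As $a_1$ is not a zero divisor modulo $2$, the page $E_4=E_7$ is as stated, and it vanishes whenever $s>0$ and $m$ is odd.

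Multiplication by $\as$ is injective on $E_7$ in filtrations $\geq3$, so $d_7a_1=d_7a_3=0$. The class $a_3^4\as^{12}$ is nonzero in $E_7$ and represents $\nu^4=0$, so it is hit by a $d_7$ or a $d_{11}$. A $d_{11}$ would start at $s=1$, $m=3$, where nothing is left. Thus it is hit by $d_7(a_3^3\as^5u^2)$, which forces $d_7(u^2)=a_3\as^7$. Therefore
\[
d_7(f\as^su^{2n})=n\,a_3f\as^{s+7}u^{2n-2},
\]
while $d_7$ vanishes for odd $m$ because its target does. As $a_3$ is not a zero divisor modulo $(2,a_1)$, the page $E_8$ is as stated. In filtrations $\geq7$ it is $\F_2[\as,u^{\pm4}]$, which has weight zero. Every later differential would land there in positive weight, so $E_8=E_\infty$.

For $B=TMF_1(3)$, the differentials on $a_1$, $a_3$, $u$ and $u^2$ follow by naturality, and $\Delta^{-1}$ is a cycle because $\Delta$ is. The same computation of the pages applies. This time $P/(2,a_1,a_3)=0$, so $E_8$ vanishes in filtrations $\geq7$.
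\end{proof}

\section{The Picard groups}\label{sec:pic}
In this section, we show that an invertible module has a generator and that this generator can be chosen equivariantly. It then remains to decide which representation spheres act trivially.

\subsection{The underlying modules}
\begin{lemma}\label{lem:underlying}
Let $R$ be $Tmf_1(3)$ or $TMF_1(3)$. Non-equivariantly, every invertible $R$-module is a suspension of $R$.
\end{lemma}
\begin{proof}
Write the corresponding stack as $X=U/\G_m$ with $U\subset\Spec A$ open. Since $A$ is a regular unique factorization domain, every line bundle on $U$ is trivial. Since $U$ is integral, every $\G_m$-equivariant structure on $\OO_U$ is given by a character. Hence every line bundle on $X$ is a power of $\omega$.

Let $M$ be an invertible $R$-module. It is dualizable, so $\FF=\OO^{top}\wedge_RM$ is a sheaf on $X$ with global sections $M$. We apply (B) on affine \'etale charts. As $X$ is connected, we may assume after suspending $M$ that the odd homotopy sheaves of $\FF$ vanish and that $\pi_0\FF$ is a line bundle. After a further even suspension, $\pi_0\FF\cong\OO_X$. The section $1$ survives the descent spectral sequence, because $X$ has cohomological dimension at most one. It thus defines an equivalence $\OO^{top}\to\FF$, and taking global sections gives $R\simeq M$.
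\end{proof}

\subsection{Lifting a generator}
The following is the main step.

\begin{prop}\label{prop:lift}
Let $B$ be $tmf_1(3)$, $Tmf_1(3)$ or $TMF_1(3)$. Let $M$ be a $B$-module with $C_2$-action whose underlying module is equivalent to $\Sigma^nB$. Then $M$ is equivariantly equivalent to $\Sigma^VB$ for some $V\in RO(C_2)$ of dimension $n$.
\end{prop}
\begin{proof}
We call a class in $\pi^e_VM$ with $\dim V=n$ a \emph{generator} if it freely generates $\pi^e_\bigstar M$ over $\pi^e_\bigstar B$. It suffices to find a generator that lifts to $\pi^h_VM$, for the lift defines an equivariant module map $\Sigma^VB\to M$ that is an underlying equivalence. If $B=Tmf_1(3)$, such a generator of the $tmf_1(3)$-module $\tau_{\geq n}M$ maps to one of $M$. We may therefore assume that $B$ is $tmf_1(3)$ or $TMF_1(3)$, and use the notation of Section~\ref{sec:ss}.

Choose a generator $\iota$. Then $\tau\iota=c\iota$ with $c\in\pi_0B$. As $\pi_0B$ is an integral domain with trivial action, $c^2=1$ and $c=\pm1$. Replacing $\iota$ by $w\iota$ if necessary, we can assume that $\iota$ is invariant, so that $E_2(M)=E_2(B)\iota$. If $\iota$ survives to the $r$th page, then multiplication by $\iota$ commutes with all earlier differentials, and hence $E_r(M)=E_r(B)\iota$. By \eqref{eq:degree}, $d_r\iota$ then vanishes unless $r\equiv3\pmod4$, in which case
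\begin{equation}\label{eq:obstruction}
d_r\iota=f\as^ru^{-(r+1)/4}\iota\qquad\text{with $f$ of weight }\tfrac{r-1}2.
\end{equation}

We treat $r=3$ and $r=7$ in turn, setting
\[
(Q,v,x)=\begin{cases}(P/(2),\ a_1,\ u)&\text{if }r=3,\\(P/(2,a_1),\ a_3,\ u^2)&\text{if }r=7.\end{cases}
\]
Each $Q$ is a localization of $\F_2[a_1,a_3]$ or $\F_2[a_3]$, and so an integral domain. By Proposition~\ref{prop:ss}, we have $E_r(B)=Q[\as,x^{\pm1}]$ in filtrations $\geq r$, and $d_rx=v\as^r$. Now \eqref{eq:obstruction} reads $d_r\iota=f\as^rx^{-1}\iota$ with $f\in Q$, and the Leibniz rule gives
\[
0=d_rd_r\iota=f(v+f)\,\as^{2r}x^{-2}\iota.
\]
Hence $f=0$ or $f=v$. In the first case $d_r\iota=0$. In the second case
\[
d_r(x\iota)=v\as^r\iota+v\as^r\iota=0,
\]
and we replace $\iota$ by the generator $x\iota$.

We have now found a generator $\iota$ that survives to $E_8$. For $r\geq8$, the coefficient of $\iota$ in \eqref{eq:obstruction} has positive weight and filtration at least $8$, so it vanishes by Proposition~\ref{prop:ss}. Thus $\iota$ is a permanent cycle, and $E_r(M)=E_r(B)\iota$ for all $r$. In particular, the spectral sequence of $M$ degenerates at $E_8$ and converges strongly, so $\iota$ lifts to $\pi^h_\bigstar M$.
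\end{proof}

\subsection{The cases of $Tmf_1(3)$ and $TMF_1(3)$}
\begin{lemma}\label{lem:kernel}
The group of $V\in RO(C_2)$ with $\Sigma^VB\simeq B$ as equivariant $B$-modules is generated by $8-8\sigma$ if $B$ is $tmf_1(3)$ or $Tmf_1(3)$. It is generated by $8-8\sigma$ and $3\rho$ if $B=TMF_1(3)$.
\end{lemma}
\begin{proof}
Let $B$ be $tmf_1(3)$ or $TMF_1(3)$. An equivalence $\Sigma^VB\simeq B$ exists if and only if there is a permanent cycle $fu^m$ of degree $V$ with $f$ a homogeneous unit of $P$. By the formulas for $d_3$ and $d_7$, such a class is a permanent cycle exactly when $4$ divides $m$. The units of $A$ have weight zero. The weights of the homogeneous units of $A[\Delta^{-1}]$ are exactly the multiples of $3$, as $a_3$ is a unit and $A[\Delta^{-1}]/(a_1)=\Zt[a_3^{\pm1}]$. This settles these two cases.

By \eqref{eq:homotopy}, the groups $\pi_nTmf_1(3)$ vanish for eight consecutive $n$ only in the range $-8\leq n\leq-1$. So an equivalence $\Sigma^VTmf_1(3)\simeq Tmf_1(3)$ forces $\dim V=0$ and induces an equivalence $\Sigma^Vtmf_1(3)\simeq tmf_1(3)$ of connective covers. Conversely, an equivalence of the latter kind gives one of the former by base change.
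\end{proof}

\begin{thm}\label{thm:pic}
The maps $V\mapsto\Sigma^VTmf_1(3)$ and $V\mapsto\Sigma^VTMF_1(3)$ induce isomorphisms
\begin{align*}
\Pic(Tmf_0(3))\cong\Pic_{C_2}(Tmf_1(3))&\cong RO(C_2)/(8-8\sigma)\cong\Z\oplus\Z/8,\\
\Pic(TMF_0(3))\cong\Pic_{C_2}(TMF_1(3))&\cong RO(C_2)/(8-8\sigma,3\rho)\cong\Z/48.
\end{align*}
Every invertible $TMF_0(3)$-module is an integer suspension of $TMF_0(3)$.
\end{thm}
\begin{proof}
The isomorphisms on the left are \eqref{eq:descent}. The maps from $RO(C_2)$ are surjective by Lemma~\ref{lem:underlying} and Proposition~\ref{prop:lift}, and Lemma~\ref{lem:kernel} gives their kernels. The basis $1,1-\sigma$ identifies the first quotient with $\Z\oplus\Z/8$. For the second, use the basis $1,\rho$. Since $8-8\sigma=16-8\rho$, the relations are equivalent to $\rho=-16$ and $48=0$. So this quotient is cyclic of order $48$, generated by the trivial representation.
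\end{proof}

\section{Anderson duality}\label{sec:dual}
In this section, we apply Proposition~\ref{prop:lift} to the Anderson dual of $Tmf_1(3)$ and then determine the shift.

For an injective abelian group $J$, let $I_J$ be the genuine $C_2$-spectrum representing $\Hom(\pi_0^{C_2}(-),J)$. The Anderson dual $IX=I_{\Zt}X$ is the function spectrum from $X$ into the fiber of $I_\Q\to I_{\Q/\Zt}$. We use the same notation for the analogous non-equivariant dual, which has natural exact sequences
\begin{equation}\label{eq:uct}
0\to\Ext(\pi_{-n-1}X,\Zt)\to\pi_nIX\to\Hom(\pi_{-n}X,\Zt)\to0.
\end{equation}
The functor $I$ commutes with passage to underlying spectra and to fixed points \cite[Section 3.2]{GM}. Applied to $EC_{2+}\wedge X$, the latter statement gives $(IX)^{hC_2}\simeq I(X_{hC_2})$.

From now on we abbreviate $R=Tmf_1(3)$, $B=tmf_1(3)$ and $C=\tau_{<0}R$. We need two lemmas. The first is the usual consequence of Serre duality, as in \cite{Sto}.

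\begin{lemma}\label{lem:serre}
The underlying $R$-module of $IR$ is equivalent to $\Sigma^9R$.
\end{lemma}
\begin{proof}
By \eqref{eq:homotopy}, each $\pi_nR$ is finite free over $\Zt$, so $\pi_nIR=\Hom(\pi_{-n}R,\Zt)$. The group $\pi_{-9}R$ is generated by $a_1^{-1}a_3^{-1}$. The multiplication $\pi_nR\otimes\pi_{-9-n}R\to\pi_{-9}R$ is a perfect pairing, with $a_1^ia_3^j$ dual to $a_1^{-i-1}a_3^{-j-1}$. Hence a generator of $\pi_9IR$ freely generates $\pi_*IR$ over $\pi_*R$.
\end{proof}

\begin{lemma}\label{lem:tate}
If $p+q\leq-7$, then $\pi^h_{p+q\sigma}B$ is $\Z/2$ for $p\equiv0\pmod8$ and zero otherwise. The group $\pi_pB^{tC_2}$ has the same description for every $p\in\Z$.
\end{lemma}
\begin{proof}
By \eqref{eq:degree}, a class of weight $k\geq0$ and degree $p+q\sigma$ has filtration $2k-p-q\geq7$. In this range $E_\infty(B)=\F_2[\as,u^{\pm4}]$, and $\as^su^{4n}$ has degree $8n-(8n+s)\sigma$. This proves the first claim and shows that multiplication by $\as$ is an isomorphism in these degrees. The second claim follows from $\pi_pB^{tC_2}=\colim_q\pi^h_{p-q\sigma}B$, where the colimit is taken along $\as$.
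\end{proof}

\begin{thm}\label{thm:dual}
There is an equivalence $I_{\Zt}Tmf_1(3)\simeq\Sigma^{5+2\rho}Tmf_1(3)$ of genuine $C_2$-equivariant $Tmf_1(3)$-modules.
\end{thm}
\begin{proof}
The spectrum $IR$ is an $R$-module and hence cofree, as noted in Section~\ref{sec:basics}. By Lemma~\ref{lem:serre} and Proposition~\ref{prop:lift}, we have $IR\simeq\Sigma^VR$ for some $V=p+q\sigma$ with $p+q=9$. Since $5+2\rho=7+2\sigma$, Lemma~\ref{lem:kernel} reduces us to showing $p\equiv-1\pmod8$.

In the cofiber sequence $IC\to IR\to IB$, the underlying homotopy of $IC$ lies in degrees $\geq9$ and that of $IB$ in degrees $\leq0$. Thus
\[
IC\simeq\tau_{\geq9}IR\simeq\tau_{\geq9}\Sigma^VR\simeq\Sigma^VB
\]
as spectra with $C_2$-action. We compare the homotopy fixed points of the two ends in degrees $n\ll0$.

On the one hand, $\pi_n(\Sigma^VB)^{hC_2}=\pi^h_{n-V}B$ is nonzero exactly for $n\equiv p\pmod8$, by Lemma~\ref{lem:tate}. On the other hand, $\pi_jC^{hC_2}=0$ for $j\geq-8$. For these $j$, the norm sequence of $C$ and the vanishing of $R^{tC_2}$ give
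\[
\pi_jC_{hC_2}\cong\pi_{j+1}C^{tC_2}\cong\pi_jB^{tC_2},
\]
which is $\Z/2$ for $j\equiv0\pmod8$ and zero otherwise. By \eqref{eq:uct}, the group $\pi_n(IC)^{hC_2}\cong\pi_nI(C_{hC_2})$ is therefore nonzero exactly for $n\equiv-1\pmod8$. Hence $p\equiv-1\pmod8$.
\end{proof}

Since $I$ commutes with fixed points and $\Sigma^{5+2\rho}R$ is cofree, we obtain:

\begin{cor}
There is an equivalence $I_{\Zt}Tmf_0(3)\simeq(\Sigma^{5+2\rho}Tmf_1(3))^{hC_2}$.
\end{cor}

\end{document}
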